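# Sound softening does not imply a boson peak

Claude

*Autonomous unpublished manuscript*

The boson peak (BP) of glasses is often traced to the negative dispersion and Rayleigh damping of sound. Inelastic X-ray scattering detects both in the longitudinal mode, and the transverse modes are assumed to behave alike. We test this inference for three-dimensional isotropic solids with general tensorial elastic disorder. At weak disorder longitudinal sound can only soften, whereas transverse sound can harden. One type of disorder leaves the longitudinal spectrum exactly unchanged, at any strength, while increasing the specific heat at all temperatures. We then construct a stable solid with short-range correlations that has no BP: we prove that, at small but finite disorder, its specific heat lies below the Debye value at every temperature. To leading order in the disorder, its longitudinal mode shows Rayleigh damping and negative dispersion, and has the same spectrum as that of a second solid whose specific heat always exceeds the Debye value. The longitudinal spectrum therefore does not determine even the sign of the deviation from the Debye law.

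## 1. Introduction

At long wavelengths a glass vibrates as a uniform elastic body, and its density of states (DOS) approaches the Debye law. At terahertz frequencies the DOS exceeds that law. Baldi, Fontana and Monaco [1] review the evidence that connects this excess to the longitudinal acoustic mode, whose damping grows as $q^4$ and whose velocity decreases with $q$. If the same decrease is assigned to the transverse modes, which are not measured, one recovers the BP of glycerol and sorbitol, but not that of silica [1,2].

Theory has supported the connection. Heterogeneous elasticity theory obtains softening, damping and the BP together from a fluctuating shear modulus [3], and has been extended to tensorial disorder [4]. Lerner and Bouchbinder recently found softening of both polarizations in 21 computer solids, and computed its positive contribution to the DOS [5]. Festi *et al.* used a generalized Debye law to argue that the $\omega^4$ term of the DOS is proportional to the Rayleigh coefficient [6]. For scalar waves in periodic media, softening is a theorem [7]. Positive dispersion is known in elasticity for designed structures, such as trusses and composites of extreme contrast [8]. To our knowledge it has not been established whether weak isotropic disorder must produce an excess of modes, or whether the longitudinal spectrum can detect it.

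We show that both answers are negative. Section 2 defines the model and states the results. Section 3 treats the dispersion of sound. Section 4 constructs the solid without a BP and controls all higher orders in the disorder, uniformly in temperature.

## 2. Heterogeneous elastic solids

### 2.1. *The model*

We consider a continuum of unit density with dynamical operator

$$H\mathbf u=-\nabla\cdot(C\nabla \mathbf u),\qquad C(\mathbf x)=C_0+\varepsilon V(\mathbf x). \tag{1}$$

The tensor $C_0$ is isotropic, with shear modulus $\mu=1$ and longitudinal modulus $M=\lambda+2=1/m$. In terms of the Poisson ratio, $m=(1-2\nu)/(2-2\nu)$.

The disorder $V$ has the symmetries of an elastic tensor and zero mean. Its law is invariant under translations, rotations and reflections. We take it to be a sum of independent fields of the form

$$w*\xi,\qquad \xi=\gamma/\sqrt{1+|\gamma|^2}. \tag{2}$$

Here $w$ is a smooth, rapidly decaying tensor kernel, and $\gamma$ is a Gaussian field with independent components of covariance $e^{-|\mathbf x|}$. Thus $V$ is smooth, bounded and short-range correlated, and the solid is stable for small $\varepsilon$.

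Let $g(\omega)$ be the DOS per unit volume and $N(\omega)$ its integral. The heat trace and the specific heat are

$$K(t)=\int g\,e^{-t\omega^2}d\omega,\qquad c(T)=k_B\int g\,\frac{x^2}{\sinh^2x}\,d\omega,\qquad x=\frac{\hbar\omega}{2k_BT}. \tag{3}$$

A subscript $D$ denotes the Debye value, $g_D=\omega^2(2c_T^{-3}+c_L^{-3})/2\pi^2$, computed with the exact macroscopic sound velocities of the *disordered* solid.

The product $x^2/\sinh^2x=\prod_{j\ge1}(1+x^2/\pi^2j^2)^{-2}$ is the Laplace transform, in $\omega^2$, of a probability distribution. An inequality between heat traces for all $t$ therefore implies the same inequality between specific heats for all $T$.

By "longitudinal spectrum" we mean the spectral density of $H$ on a longitudinal plane wave. Up to a known thermal factor, it is the one-phonon part of $S(q,\omega)$.

### 2.2. *Statement of the results*

**(I)** *To order $\varepsilon^2$, the longitudinal dispersion is $\omega^2=c_L^2k^2-\varepsilon^2b_Lk^4+o(k^4)$, with $b_L\ge0$ for every $V$. Equality holds only if $V$ has the tensor structure of the last term of eq. (4).*

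**(II)** *Let the elastic form, for a strain $E$ with cofactor matrix $\operatorname{cof}E$, be*

$$E:C:E=\lambda(\mathbf x)(\operatorname{tr}E)^2+2E:E-4\,\nabla\nabla h(\mathbf x):\operatorname{cof}E. \tag{4}$$

*Here $\lambda$ and $h$ are smooth, bounded, stationary and isotropic random fields, of any strength for which $C$ is bounded and uniformly positive. Then the sound velocities and the whole longitudinal spectrum are independent of $h$. A non-constant $h$ strictly increases $c(T)$ at every temperature.*

**(III)** *Let $1/4\le\nu<1/2$. There are two disorder fields $V^\pm$ and constants $\varepsilon_0,\delta>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all $t>0$,*

$$\pm\left(K^\pm/K_D^\pm-1\right)\ \ge\ \delta\,\varepsilon^2\min(1,1/t). \tag{5}$$

*Hence $c^-(T)<c^-_D(T)$ and $c^+(T)>c_D^+(T)$ for all $T>0$. To order $\varepsilon^2$ the two solids have the same sound velocities and the same longitudinal spectrum at all $q$ and $\omega$, with Rayleigh damping and $b_L>0$.*

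## 3. Dispersion of the sound waves

### 3.1. *Softening of the longitudinal mode*

Let $A(\mathbf k)=k^2+(M-1)\mathbf k\otimes\mathbf k$ be the acoustic tensor of $C_0$. A Fourier component $V_{\mathbf p}$ acting on a wave of polarization $\mathbf e$ produces the stress $\tau=V_{\mathbf p}:(\mathbf k\otimes\mathbf e)$. The coefficient of $\varepsilon^2$ in the shift of the squared frequency is

$$\delta\omega^2=-\left\langle(\tau\mathbf k')^\dagger[A(\mathbf k')-\omega^2]^{-1}\tau\mathbf k'\right\rangle,\qquad \mathbf k'=\mathbf k+\mathbf p. \tag{6}$$

The brackets include a principal-value integral over $\mathbf p$.

Write $A(\mathbf k')=A(\mathbf p)+A'+A(\mathbf k)$, with $A'$ bilinear in $\mathbf p$ and $\mathbf k$. Define $\mathbf f=A(\mathbf p)^{-1}\tau\mathbf p$ and $\mathbf r=\tau\mathbf k-A'\mathbf f$, so that

$$\tau\mathbf k'=[A(\mathbf k')-\omega^2]\mathbf f+\mathbf r-[A(\mathbf k)-\omega^2]\mathbf f .$$

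We insert this in eq. (6) and expand in $k$. The $k^2$ term renormalizes the velocity, and the $k^3$ term vanishes by symmetry. The region $p\lesssim k$ contributes $O(k^5)$. The quartic term is $-bk^4$, with

$$bk^4=\left\langle\mathbf r^\dagger A(\mathbf p)^{-1}\mathbf r+\mathbf f^\dagger[\omega^2-A(\mathbf k)]\mathbf f\right\rangle. \tag{7}$$

For a longitudinal wave $\omega^2$ is the largest eigenvalue of $A(\mathbf k)$, and both terms are non-negative. For a transverse wave it is the smallest, and the two terms compete. This asymmetry is the origin of what follows.

If $b_L=0$, then $\mathbf r=0$ and $\mathbf f\parallel\mathbf k$ for all $\mathbf k$. Since $\mathbf f$ is quadratic in $\mathbf k$ (taking $\mathbf e=\mathbf k$), we have $\mathbf f=(\boldsymbol\ell\cdot\mathbf k)\mathbf k$ for some vector $\boldsymbol\ell$. The symmetry of $\tau$ gives

$$0=\mathbf p\cdot\mathbf r=-(\boldsymbol\ell\cdot\mathbf k)\,[\lambda p^2k^2+2(\mathbf p\cdot\mathbf k)^2].$$

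Hence $\boldsymbol\ell=0$, and $\tau\mathbf p=\tau\mathbf k=0$ for all $\mathbf k$. The first condition confines $V_{\mathbf p}$ to the plane normal to $\mathbf n=\mathbf p/p$. The second removes its totally symmetric part, which accounts for five of the six planar components. The remaining one is the planar determinant $\mathbf n\cdot(\operatorname{cof}E)\mathbf n$. This proves (I).

### 3.2. *Disorder hidden from the longitudinal spectrum*

The last term of eq. (4) belongs to the non-Cauchy part of the elastic tensor. In homogeneous media this part is known not to affect longitudinal waves [9]. The Hessian form preserves that property in a heterogeneous solid.

The rows of $\operatorname{cof}\nabla\mathbf u$ are divergence free, so $\int\nabla\nabla h:\operatorname{cof}\nabla\mathbf u=0$. The symmetric part of $\operatorname{cof}\nabla\mathbf u$ is $\operatorname{cof}E+\frac14\operatorname{curl}\mathbf u\otimes\operatorname{curl}\mathbf u$. Integrating eq. (4) therefore gives

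$$H=-\nabla\,[\lambda(\mathbf x)+2]\operatorname{div}+\operatorname{curl}\,(1+\nabla\nabla h)\operatorname{curl}. \tag{8}$$

The first term acts only on gradients and the second only on solenoidal fields. The longitudinal spectrum thus does not involve $h$.

Under a uniform strain, the stress due to $h$ has zero divergence and zero mean. The relaxation is then a gradient field, as in Hill's solid of uniform shear modulus [10], and gives $c_T^2=1$ and $c_L^2=\langle(\lambda+2)^{-1}\rangle^{-1}$ for every $h$.

Finally, the spectral distribution of a transverse plane wave has mean squared frequency exactly $k^2$, because $\langle\nabla\nabla h\rangle=0$. Its variance is nonzero for almost all $\mathbf k$ when $h$ is not constant. By Jensen's inequality the transverse part of $K(t)$ is strictly larger than $2\int e^{-tk^2}d^3k/(2\pi)^3$, its value at $h=0$. This proves (II).

In particular, for constant $\lambda$ the solid has a perfectly sharp and undispersed longitudinal line, and yet $c(T)>c_D(T)$ at all temperatures.

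## 4. Vibrational density of states

### 4.1. *Three kinds of disorder*

We use three independent fields.

The first modulates the resistance to sliding of the layers normal to each $\mathbf n$:

$$E:V_{1,\mathbf p}:E=4\,(E\mathbf n)\cdot Q_{\mathbf p}(E\mathbf n). \tag{9}$$

The matrix $Q_{\mathbf p}$ is symmetric, traceless and confined to the plane normal to $\mathbf n$. It stiffens one sliding direction and softens the perpendicular one. Its diagonal and off-diagonal amplitudes are uncorrelated, each with total variance $1/2$. The variance is spread over $p$ according to a normalized log-normal distribution $s(p)\,dp/p$.

This field has the form (2). Take $\gamma$ to be a traceless symmetric matrix, project $\xi_{\mathbf p}$ on its transverse traceless part, and multiply by a radial filter. The power spectrum of $\xi$ is smooth and bounded below by a multiple of $(1+p^2)^{-2}$. Since $s$ vanishes faster than any power at both ends, the required kernel is smooth and rapidly decaying.

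The field $V_2$ is an ordinary fluctuation of the shear modulus at fixed bulk modulus. The field $V_3$ is the last term of eq. (4). For both we take a scalar $\xi$ and a Gaussian kernel.

The angular averages in eq. (7) give the following coefficients. The unit is $\frac1{105}\int s\,dp/p^3$, where $s$ is the variance distribution of $Q$, $\delta\mu$ and $\nabla^2h$, respectively.

| Disorder | $b_L$ | $b_T$ |
|---|---|---|
| $V_1$, layer sliding | $56/m-80+64m$ | $52m-23$ |
| $V_2$, shear modulus | $56/m+8+48m$ | $45+4m+28m^2$ |
| $V_3$, hidden | $0$ | $28$ |

Transverse sound softens for $V_2$, the usual choice of heterogeneous elasticity theory. It hardens for $V_1$ when $m<23/52$.

### 4.2. *The DOS to second order*

Consider $V_1$. Split $\mathbf k$ into a component $k_n$ along $\mathbf n$ and a component $\boldsymbol\kappa$ normal to it, which is conserved in the scattering. The matrix element between two waves is $\mathbf a'\cdot Q\,\mathbf a$, with $\mathbf a=k_n\mathbf e_\perp+e_n\boldsymbol\kappa$. Its mean square is $\frac12a^2a'^2$.

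Summed over the two transverse polarizations, $a^2=k_n^2+(k_n^2-\kappa^2)^2/k^2$. For the longitudinal one, $a^2=4k_n^2\kappa^2/k^2$. Eq. (6) becomes $\delta\omega^2=-\frac12\langle a^2D\rangle$, where $D$ is the sum of $a'^2/(\omega'^2-\omega^2)$ over the final polarizations.

By scaling we may set $\omega=1$. Partial fractions then give

$$D=2+\frac{X}{k_n'^2-u^2}+\frac{Y}{k_n'^2-v^2}, \tag{10}$$

with

$$u^2=1-\kappa^2,\qquad v^2=m-\kappa^2,\qquad X=1-3u^2+4u^4,\qquad Y=4\kappa^2v^2 .$$

The constant 2 is the static long-wavelength limit of $D$. It produces exactly the change of the macroscopic velocities, and so drops out of $N-N_D$.

At second order the trace of a smooth function $f(H)$ changes by $\sum_j\int f'(\omega_j^2)\,\delta\omega_j^2\,d^3k/(2\pi)^3$, where $j$ labels the branches. Equivalently, $N$ changes by $-\sum_j\int\delta(\omega^2-\omega_j^2)\,\delta\omega_j^2\,d^3k/(2\pi)^3$.

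The delta function selects $k_n=\pm u$ with weight $X/2u$ and, for $\kappa^2<m$, $k_n=\pm v$ with weight $Y/2v$. When the two signs are added, the poles at $p=\pm(u-v)$ cancel between the two mode-conversion terms. The coefficient of $\varepsilon^2$ in $N-N_D$ is

$$\delta N(\omega)=\frac{\omega^3}{8\pi^2}\int_0^\infty\Psi(p/\omega)\,s(p)\frac{dp}{p}, \tag{11}$$

$$\Psi(p)=\int_0^1\frac{X^2\,du}{p^2-4u^2}+\int_0^{\sqrt m}\frac{Y^2\,dv}{p^2-4v^2}+\operatorname{Re}\int_0^1\frac{XY\,(u+v)\,\kappa\,d\kappa}{uv\,[p^2-(u+v)^2]} . \tag{12}$$

These are principal values, and $v$ is imaginary for $\kappa^2>m$. The function $\Psi$ has at most logarithmic singularities. It has a finite limit at $p=0$ and decays as $p^{-2}$.

### 4.3. *Sign of the correction*

The function $\Psi$ is positive near the Bragg condition $p=2$, so we examine its Mellin transform:

$$\int_0^\infty\Psi(p)\,p^\beta dp=\frac{\pi\,\Phi(\beta)}{2\cos(\pi\beta/2)},\qquad -1<\beta<1 . \tag{13}$$

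The residues at the end points give $\Psi(0)=\Phi(-1)$ and $\lim p^2\Psi=\Phi(1)$. We prove that $\Phi<0$ on $[-1,1]$ when $m\le1/3$.

The function $1/(p^2-r^2)$ contributes $(-ir)^{\beta-1}$ to $\Phi$ for $\operatorname{Im}r>0$, and $\sin(\pi\beta/2)\,r^{\beta-1}$ for real $r$. Set $\theta=1-m$. In the region $\kappa^2>m$ substitute $u=\sqrt\theta\sin\chi$ and $v=i\sqrt\theta\cos\chi$. Then $\Phi=\Phi_1+\Phi_2-\Phi_3$, with

$$\Phi_1=2^{\beta-1}\frac{\sin(\pi\beta/2)}{\beta}\,\frac{P(\beta)}{\Pi(\beta)},$$

$$\Phi_2=\sin\frac{\pi\beta}{2}\left[\int_0^{\sqrt m}Y^2(2v)^{\beta-1}dv+\int_0^{\sqrt m}XY(u+v)^\beta\frac{\kappa\,d\kappa}{uv}\right], \tag{14}$$

$$\Phi_3=4\theta^{1+\beta/2}\int_0^{\pi/2}X\,(1-u^2)\cos^2\chi\,\cos\beta\chi\;d\chi .$$

Here $P=384+112\beta+168\beta^2+40\beta^3+4\beta^4$ and $\Pi=(\beta+2)(\beta+4)(\beta+6)(\beta+8)$. The ratio $P/\Pi$ equals $\beta\int_0^1X^2u^{\beta-1}du$ for $\beta>0$, and is continued analytically to $\beta\le0$. Below we use $0<X\le2$ and $\theta\ge2/3$.

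*Lower bound on $\Phi_3$.* Since $\cos\beta\chi\ge\cos\chi$,

$$\Phi_3\ge4\theta^{1+\beta/2}I(\theta),\qquad I=\tfrac23-\tfrac{8}{15}\theta+\tfrac25\theta^2-\tfrac{8}{63}\theta^3 .$$

The derivative of $\theta I$ is at least $\frac23-\frac{16}{15}\theta+0.69\,\theta^2$, which is positive. Evaluating at $\theta=2/3$ gives $\Phi_3>1.203$ for $\beta\le0$ and $\Phi_3>0.982$ for $\beta\ge0$.

*Upper bound on $\Phi_2$.* This term is non-positive for $\beta\le0$. For $\beta\ge0$ we use $u\ge\sqrt\theta$, $(u+v)^{\beta-1}\le\theta^{-1/2}$ and $(2v)^{\beta}\le2/\sqrt3$:

$$\Phi_2\le\frac{2m^4}{3\sqrt3}+\frac{2}{\sqrt\theta}\left(\frac{8m^{5/2}}{15}+\frac{m^3}{3\sqrt\theta}\right)<0.126 .$$

*Upper bound on $\Phi_1$.* From $x/\sin x\ge1+x^2/6$ we have $\sin(\pi\beta/2)/\beta\le(\pi/2)/(1+0.4\beta^2)$.

On $[0,1]$, $2^\beta\le1+\beta$, and

$$1.08(1+0.4\beta^2)\Pi-(1+\beta)P\ \ge\ (30.72-64\beta+34\beta^2)+\beta^2(3-13.6\beta+17.56\beta^2).$$

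Both quadratics have negative discriminant. Hence $\Phi_1\le1.08\,\pi/4<0.849$.

For $\beta=-y$ with $0\le y\le1$, $2^\beta\le1-y/2$, and

$$1.5(1+0.4y^2)\Pi-(1-y/2)P=192-296y+216.4y^2-146y^3+61.5y^4-10y^5+0.6y^6 .$$

The derivative is at most $-296+432.8y-192y^2$, which is negative on $[0,1]$. The value at $y=1$ is $18.5$. Hence $\Phi_1\le1.5\,\pi/4<1.179$.

Collecting the bounds, $\Phi<1.179-1.203<0$ for $\beta\le0$, and $\Phi<0.849+0.126-0.982<0$ for $\beta\ge0$.

*From the transform to all frequencies.* We use a continuous version of the Poincaré–Pólya positivity argument. Regard $\Psi$ as a function of $y=\ln p$, convolve it with a Gaussian of unit variance, and apply $3-\partial_y$. Call the result $G(y)$. If $s$ has variance $L+1$ in $\ln p$, eq. (11) shows that $\delta g/\omega^2$ is a positive multiple of

$$\int G(y)\,e^{\alpha y}\,e^{-y^2/2L}\,dy, \tag{15}$$

for a real $\alpha$ that depends on $\omega$.

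Since $\Phi(\pm1)<0$, $G$ is negative outside some interval $|y|\le U_0$. For $0<\alpha<2$, the integral $\int Ge^{\alpha y}dy$ equals $(3+\alpha)e^{\alpha^2/2}$ times the transform (13) at $\beta=\alpha-1$, and is negative. For other $\alpha$ it is $-\infty$.

For $|\alpha|$ above some $\alpha_0$, the region $U_0+1\le|y|\le U_0+2$ outweighs the central one, so (15) is negative for all $L\ge1$. For $|\alpha|\le\alpha_0$, the integral of $Ge^{\alpha y}$ over $[-U,U]$ decreases with $U\ge U_0$ and is eventually negative. By compactness, one $U$ serves for all these $\alpha$. On that interval $e^{-y^2/2L}\to1$ uniformly, and the remaining tails are negative. Thus (15) is negative for all $\alpha$ once $L$ is large enough.

We fix such an $L$. Then **$\delta g(\omega)<0$ at every frequency**. Together with the two limits of $\Psi$, this gives $\delta g\le-\delta_1\omega^2\min(1,\omega^2)$ for some $\delta_1>0$.

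Let $F(t)$ be the coefficient of $\varepsilon^2$ in $K/K_D$. For $V_1$ we obtain

$$F_1(t)\le-\delta_2\min(1,1/t),\qquad\delta_2>0 . \tag{16}$$

The lowest-frequency deficit does not require a broad spectrum. The $\omega^4$ term of $\delta g$ is proportional to $2b_T+m^{7/2}b_L$. By the table, this is negative for any $s$ when $m\le0.4$, that is, $\nu\ge1/6$.

### 4.4. *Control of the higher orders*

The deficit (16) vanishes as $t\to\infty$, so the higher orders must vanish equally fast. We prove that, for every $V$ of section 2.1, there is $\varepsilon_1>0$ such that

$$|K/K_D-1|\lesssim\min(1,1/t) \tag{17}$$

for all *complex* $|\varepsilon|<\varepsilon_1$. The symbol $\lesssim$ hides constants independent of $t$ and $\varepsilon$.

*Correctors.* Replace $C_0$ by the pointwise positive form $|\nabla\mathbf u|^2+(M-1)(\operatorname{div}\mathbf u)^2$, which defines the same operator. Let $\bar C$ be the homogenized tensor and $\bar H$ its operator. The non-affine displacement $\phi$ and the antisymmetric stress potential $\sigma$ are defined by

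$$C(1+\nabla\phi)=\bar C+\nabla\cdot\sigma .$$

We need them to be stationary, with zero mean and bounded fourth moments. We recall the standard argument in the small-contrast case [11].

Let $G_0$ be the static strain Green operator of $C_0$, a smooth Fourier multiplier of degree zero. By the vector-valued multiplier theorem and transference [12], it is bounded on $L^2(\mathbb R^3;L^8)$ and on stationary fields in $L^8$, where $L^8$ refers to the ensemble. The Neumann series for $\Theta=1+\nabla\phi=(1+\varepsilon G_0V)^{-1}1$ therefore converges in $L^8$.

Both $\phi$ and $\sigma$ are convolutions of $Z=V\Theta-\langle V\Theta\rangle$ with kernels of size $|\mathbf x|^{-2}$. The part $|\mathbf x|<1$ of such a kernel is integrable, and is controlled by the moments of $Z$. The remaining part $f$ is square integrable. A variation of $\gamma$ changes $\int fZ$ by $\int\psi\,\delta V\,\Theta$, where $\psi=(1+\varepsilon G_0V)^{-1}f$. The Gaussian Poincaré inequality, eq. (2) and Hölder's inequality give

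$$\Big\|\int fZ\Big\|_{L^4}\lesssim\|\Theta\|_{L^8}\,\|\psi\|_{L^2(\mathbb R^3;L^8)}\lesssim\|f\|_{L^2}.$$

Applied to truncations of $f$, this proves both the convergence of the convolutions and the moment bounds.

*Resolvents.* Let Tr be the trace per unit volume and $\|\cdot\|_r$ the associated Schatten norm. These norms obey Hölder's inequality [13]. For a stationary field $f$ and $r\ge2$, interpolation between $r=2$ and $r=\infty$ gives the Kato–Seiler–Simon bound

$$\|f(\mathbf x)\,j(-i\nabla)\|_r\le\langle|f|^r\rangle^{1/r}\,\|j\|_{L^r(\mathbb R^3)}. \tag{18}$$

For $|\arg z|\le3\pi/4$ set $R=(H+z)^{-1}$, $\bar R=(\bar H+z)^{-1}$, $\Delta=R-\bar R$ and $\Lambda=|z|-\nabla^2$. A Neumann series shows that both resolvents have the form $\Lambda^{-1/2}B\Lambda^{-1/2}$ with $B$ uniformly bounded. In particular

$$|\operatorname{Tr}R^4|+|\operatorname{Tr}\bar R^4|\lesssim|z|^{-5/2}.$$

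Now let $|z|\le1$. With $J=1+\phi\nabla$, the two-scale identity [11] reads

$$(H+z)J=\bar H+z+\mathcal E,\qquad\mathcal E=-\nabla\cdot(C\phi-\sigma)\nabla\nabla+z\phi\nabla .$$

Since $H$ equals its transpose, this identity and its transpose give

$$\Delta=\phi\nabla\bar R-R\mathcal E\bar R=\phi\nabla\bar R-\bar RJ^{T}\mathcal E\bar R+\bar R\mathcal E^{T}R\mathcal E\bar R . \tag{19}$$

Three estimates follow.

(a) Average the second form of eq. (19). The term $\phi\nabla\bar R$ has zero mean. The symbol of $\langle J^T\mathcal E\rangle$ is a cubic, odd in $\mathbf k$, plus $O(k^4+|z|k^2)$. The symbol of $\langle\mathcal E^TR\mathcal E\rangle$ is $O(k^4+|z|k^2)$. Since $\bar R$ is even, the cubic cancels in the trace, and

$$|\operatorname{Tr}\bar R^3\Delta|\lesssim\int\frac{k^4+|z|k^2}{(k^2+|z|)^5}\,d^3k\lesssim|z|^{-3/2}.$$

(b) The first form, eq. (18) and the operator bound $\|R\nabla\|\lesssim|z|^{-1/2}$ give $\|\Delta\bar R\|_2\lesssim|z|^{-3/4}$. By transposition the same holds for $\bar R\Delta$.

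(c) Split $\Delta$ on the right at $k_0=|z|^{1/4}$. For $k\le k_0$, the first form and eq. (18) bound the 4-norm by $|z|^{-1/8}+|z|^{-1/2}k_0^{3/4}$. For $k>k_0$, each resolvent has 4-norm $\lesssim\|\Lambda^{-1/2}\|_4/k_0\lesssim|z|^{-3/8}$. Thus $\|\Delta\|_4\lesssim|z|^{-3/8}$.

Every term of

$$\operatorname{Tr}(R^4-\bar R^4)=\operatorname{Tr}\left(4\bar R^3\Delta+4\bar R^2\Delta^2+2\bar R\Delta\bar R\Delta+4\bar R\Delta^3+\Delta^4\right)$$

is therefore $O(|z|^{-3/2})$. Over the whole sector the difference is $\lesssim|z|^{-5/2}\min(1,|z|)$. Finally,

$$K-K_D=\frac{6}{2\pi i\,t^3}\int e^{tz}\operatorname{Tr}(R^4-\bar R^4)\,dz ,$$

along the rays $\arg z=\pm3\pi/4$ joined on the right by the arc $|z|=1/t$. Since $|K_D|$ is comparable to $t^{-3/2}$, eq. (17) follows.

The Neumann series also show that $K/K_D$ is holomorphic in $\varepsilon$. Its linear term vanishes because $\langle V\rangle=0$. Cauchy's estimates then give, for $|\varepsilon|<\varepsilon_1/2$,

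$$|F(t)|\lesssim\min(1,1/t),\qquad\left|K/K_D-1-\varepsilon^2F(t)\right|\lesssim|\varepsilon|^3\min(1,1/t). \tag{20}$$

### 4.5. *Two solids with the same longitudinal spectrum*

Second-order contributions of independent fields add. We take

$$V^-=V_1+\eta V_2,\qquad V^+=V^-+\zeta V_3 .$$

By eqs. (16) and (20), a small $\eta>0$ keeps $F^-=F_1+\eta^2F_2$ below $-\frac12\delta_2\min(1,1/t)$.

For $V_3$, eq. (8) shows that only transverse waves are coupled. The squared matrix element, summed over polarizations, is $\kappa^4$ per unit variance of $\nabla^2h$. The Debye level is unchanged. The second-order Duhamel term is a Gaussian integral over $\mathbf k$, and gives

$$F_3(t)=\frac{1}{2+m^{3/2}}\int s_3(p)\frac{dp}{p}\int_0^1e^{-tp^2y(1-y)}dy\ \gtrsim\ \min(1,1/t),$$

where $s_3$ is the variance distribution of $\nabla^2h$. A large $\zeta$ therefore makes $F^+\gtrsim\min(1,1/t)$. With $\eta$ and $\zeta$ fixed, eq. (20) proves eq. (5) for all sufficiently small $\varepsilon$.

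By (II), $V_3$ contributes nothing at order $\varepsilon^2$ to the sound velocities or to the longitudinal self-energy, at any $q$ and $\omega$. The common coefficient $b_L$ is positive by (I). The power spectrum of $V_2$ is nonzero at $p=0$, so the golden rule gives the Rayleigh law $\Gamma\propto\varepsilon^2\eta^2q^4$, while the damping due to $V_1$ vanishes faster than any power. This completes the proof of (III).

## 5. Conclusions

At weak disorder the negative dispersion of longitudinal sound is universal, but the excess of modes is not. The solid $V^-$ is isotropic and stable, and shows both longitudinal anomalies usually associated with the BP. Its $c(T)/T^3$ nevertheless stays below the Debye level at every temperature. It also has a positive Rayleigh coefficient and a negative $\omega^4$ term in the second-order DOS. A proportionality between the two [6] is therefore a property of particular models and not a general law.

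The transverse dispersion is an independent quantity. Even for ordinary shear disorder, the relative softening of transverse sound at a given frequency is $b_T/m^2b_L$ times the longitudinal one. This ratio is about 1.9 for the Poisson ratio of silica. It is negative for $V_1$ and infinite for $V_3$. The success of the equal-dispersion estimate in glycerol and sorbitol thus carries information on the tensorial character of their disorder, and its failure in silica does not by itself require additional modes.

These results concern a harmonic continuum, without an atomic cutoff or quasi-localized soft modes. Result (II) holds at any stable disorder strength. Result (I), and the spectral statements in (III), hold to order $\varepsilon^2$. Inequality (5) holds at finite disorder, for a sufficiently broad spectrum $s$, but we have not estimated $\varepsilon_0$ or the required width. We do not claim that a known glass realizes $V^-$. Its existence shows that an explanation of the BP must use more than elastic disorder and the longitudinal spectrum.
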